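\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Sb}{\bar{\Sigma}}
\newcommand{\Sh}{\hat{\Sigma}}
\newcommand{\T}{\mathsf{T}}

\title{A short proof of adaptivity for block thresholding\\
of covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The block thresholding estimator of Cai and Yuan (2012) attains the minimax
rate for bandable covariance matrices without knowledge of their rate of
decay. We give a short proof of this theorem for the same estimator. An
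elementary inequality compares each sample block directly with its
data-driven threshold. It implies that, for every sample, the loss is at most
the minimax rate times a single random factor with bounded moments. The proof
has no exceptional event and no case analysis on the dimension, and it works
for every thresholding constant above $4$. We also compute the order of the
risk in the extreme range where the smallest blocks have size above
$n/\log n$. The published statement needs a correction there, which we supply.
\end{abstract}

\noindent\textit{Key words and phrases.} Adaptive estimation, bandable
covariance matrix, block thresholding, spectral norm, Wielandt inequality.

\section{Introduction}\label{sec:intro}

When many variables are recorded in a natural order, as in time or space,
distant variables tend to be weakly correlated. This structure makes it
possible to estimate a covariance matrix whose dimension $p$ far exceeds the
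sample size $n$.

Suppose that $X^{(1)},\ldots,X^{(n)}$ are independent $N(\mu,\Sigma)$ vectors
in $\mathbb{R}^p$, with sample mean $\bar X$ and sample covariance matrix
\[
\Sb=\frac1{n-1}\sum_{i=1}^n(X^{(i)}-\bar X)(X^{(i)}-\bar X)^\T .
\]
The bandable class $\Ccal_\alpha=\Ccal_\alpha(M_0,M)$ of Bickel and Levina
(2008) consists of the covariance matrices $\Sigma=(\sigma_{ij})$ that have
all eigenvalues in $[M_0^{-1},M_0]$ and satisfy
\begin{equation}\label{eq:class}
\max_j\sum_{i:\,|i-j|\ge k}|\sigma_{ij}|\le Mk^{-\alpha}
\qquad\text{for all }k\ge1 .
\end{equation}
Write $\|\cdot\|$ for the spectral norm of a matrix and the Euclidean norm of
a vector. Cai, Zhang and Zhou (2010) identified the minimax rate over
$\Ccal_\alpha$ under squared spectral norm loss as
\[
R_{n,p}=\min\Bigl\{n^{-2\alpha/(2\alpha+1)}+\frac{\log p}{n},\
\frac pn\Bigr\},
\]
and attained it by tapering. Xiao and Bunea (2014) showed that banding attains
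it too. In both results the bandwidth depends on $\alpha$.

Cai and Yuan (2012) removed this dependence. They cut $\Sb$ into blocks that
grow away from the diagonal and threshold each block by its spectral norm.
Adaptation by pairwise comparison of bandwidths was later studied by Liu and
Ren (2020) for precision matrices, and by Huang, Ing and Tsay (2026) for
banding and tapering. Those results concern other estimators. For block
thresholding, the original proof is the only one we know.

That proof has several stages. A concentration inequality for blocks is built
from a bivariate Wishart bound and a covering of the sphere. The singular
value bounds of Davidson and Szarek (2001) are then used to exchange the
random thresholds for population ones. Block errors are combined by a norm
compression inequality, after a new partition is made at each scale. Finally,
three ranges of $p$ are treated in turn, and the exceptional events are
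controlled by fourth moments of the Frobenius norm.

The present paper shows that the singular value bounds are the only
probabilistic estimate needed. Two observations account for the saving. First,
the noise in a block can be bounded deterministically in terms of the
\emph{sample} norms that appear in its threshold, so the threshold never has
to be bounded below by a population quantity. Second, the boundary between
small and large blocks is only a device of the analysis, so it may depend on
the data. An atypical sample then moves the boundary outward and requires no
separate treatment. From Cai and Yuan we retain the grouping of blocks by
size and the bound on distant blocks of $\Sigma$ by row and column sums. None
of their lemmas is assumed.

Section~\ref{sec:method} recalls the estimator. Section~\ref{sec:adapt} states
the results and the two lemmas behind them, and Section~\ref{sec:disc}
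comments on their scope. All proofs are in Section~\ref{sec:proofs}; the proof
of the main theorem is complete at the end of Section~\ref{sec:mainproof}.

\section{Block thresholding}\label{sec:method}

Throughout, $n,p\ge2$. The initial block size $k_0\le p$ is any integer of
order $\log p$, that is,
\[
\kappa^{-1}\log p\le k_0\le\kappa\log p
\]
for a fixed $\kappa\ge1$. The letter $C$ denotes positive constants that
depend only on $\alpha$, $M_0$, $M$, $\kappa$ and the thresholding constant
$\lambda_0$.

\subsection{Construction of blocks}

We put the partition of Cai and Yuan into coordinates. For a \emph{scale}
$s\in\{k_0,2k_0,4k_0,\ldots\}$ and $a,b\ge1$, define the integer intervals
\[
I_{s,a}=\bigl((a-1)s,\ as\bigr],\qquad
J_{s,b}=\bigl((b+2)s-3k_0,\ (b+3)s-3k_0\bigr].
\]
The blocks of scale $s$ on or above the diagonal are $I_{s,a}\times J_{s,b}$,
where $b\in\{a,a+1,a+2\}$ for odd $a$ and $b\in\{a,a+1\}$ for even $a$. At
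scale $k_0$, each strip of rows starts with its diagonal block. At scale $s$,
the strips $a=2h-1$ and $a=2h$ both end at column $(2h+4)s-3k_0$, and
$J_{2s,h}$ starts at the next column. Adding mirror images, intersecting with
$\{1,\ldots,p\}^2$ and discarding empty sets therefore gives a partition
$\Bcal$ of $\{1,\ldots,p\}^2$.

Let $\Bcal_s$ be the set of blocks of scale $s$. For $B=I\times J$, let
$d(B)=\max\{|I|,|J|\}$, and let $A_B$ be the corresponding submatrix of a
matrix $A$. We use three properties of the partition.
\begin{itemize}
\item[(B1)] Each index belongs to $I$ for at most six blocks
$I\times J\in\Bcal_s$, and likewise to $J$.
\item[(B2)] If $B\in\Bcal_s$, then $d(B)\le s\le p$, and $d(B)=s$ when $B$ is
off the diagonal.
\item[(B3)] If $B\in\Bcal_s$ and $s>k_0$, then $|i-j|>s/2$ for all
$(i,j)\in B$.
\end{itemize}
Property (B1) holds because $b-a$ takes three values and each block has one
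mirror image. For (B2), the rows of a block above the diagonal precede its
columns, so they are not truncated at $p$. For (B3), note that
$j-i>2s-3k_0\ge s/2$ above the diagonal.

\subsection{The thresholding rule}

For $B=I\times J\in\Bcal$ put
\[
\nu_B=\sqrt{\|\Sb_{I\times I}\|\,\|\Sb_{J\times J}\|},\qquad
\lambda_B=\lambda_0\,\nu_B\sqrt{\frac{d(B)+\log p}{n}} .
\]
With the cap $D=n/\log n$, the estimator $\Sh$ is the symmetric matrix defined
by
\begin{equation}\label{eq:est}
\Sh_B=
\begin{cases}
\Sb_B, & I=J,\\
0, & I\ne J,\ d(B)>D,\\
\Sb_B\,\ind(\|\Sb_B\|>\lambda_B), & I\ne J,\ d(B)\le D.
\end{cases}
\end{equation}
Cai and Yuan recommend $\lambda_0=6$ and allow $\lambda_0\ge5.44$. We assume
only that $\lambda_0>4$.

\section{Adaptivity}\label{sec:adapt}

The main result is Theorem~3.1 of Cai and Yuan (2012).

\begin{theorem}\label{th:main}
Suppose that $k_0\le n/\log n$. Then, for every $\alpha>0$,
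\begin{equation}\label{eq:main}
\sup_{\Sigma\in\Ccal_\alpha(M_0,M)}\E\|\Sh-\Sigma\|^2
\le C\min\Bigl\{n^{-2\alpha/(2\alpha+1)}+\frac{\log p}{n},\ \frac pn\Bigr\}.
\end{equation}
If the cap is taken to be $D=\max\{k_0,n/\log n\}$, then \eqref{eq:main} holds
whenever $\log p\le\kappa n$.
\end{theorem}

The condition $k_0\le n/\log n$ says that the cap does not remove the smallest
blocks. It is not written in the published statement, but the published bound
for small blocks uses it. The next result determines what happens without it.

\begin{proposition}\label{prop:edge}
Let $D=n/\log n<k_0<p$, $M_0>1$ and $M>0$. Then
\[
C^{-1}\Bigl(1+\frac{\log p}{n}\Bigr)^2
\le\sup_{\Sigma\in\Ccal_\alpha}\E\|\Sh-\Sigma\|^2
\le C\Bigl(1+\frac{\log p}{n}\Bigr)^2 .
\]
\end{proposition}

In this range $R_{n,p}\asymp(\log p)/n$, so \eqref{eq:main} holds if
$\log p\asymp n$ and fails otherwise. For instance, when
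$\log p\asymp n/\sqrt{\log n}$, the rate $R_{n,p}$ tends to zero and the risk
does not. Thus Theorem~\ref{th:main} and Proposition~\ref{prop:edge} together
establish the published bound wherever it is true. The second assertion of the
theorem repairs the estimator up to $\log p=O(n)$, and leaves it unchanged when
$k_0\le n/\log n$.

The same argument handles $\Omega=\Sigma^{-1}$. Let $\hat\Omega$ be obtained
from $\Sh$ by replacing each eigenvalue $x$ with $1/\max\{x,1/n\}$. This is
the estimator of Cai and Yuan, with their truncation applied to negative
eigenvalues as well, so that $\|\hat\Omega\|\le n$.

\begin{corollary}\label{cor:inv}
If $k_0\le n/\log n$, then
$\sup_{\Sigma\in\Ccal_\alpha}\E\|\hat\Omega-\Omega\|^2\le CR_{n,p}$ for every
$\alpha>0$.
\end{corollary}

\subsection{Main strategy}

A thresholding rule should err by about the smaller of the noise and the
signal, a principle that goes back to Donoho and Johnstone (1994). At scale
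$s$ these are of order $\sqrt{s/n}$ and $s^{-\alpha}$. We prove the first
bound below a random cutoff and the second above it, and add two geometric
series. The result is
\begin{equation}\label{eq:path}
\|\Sh-\Sigma\|^2\le CZ^6\,\frac{\min\{k_*+k_0,\ p\}}{n}\le CZ^6R_{n,p},
\qquad k_*=n^{1/(2\alpha+1)},
\end{equation}
for every sample, where $Z$ is the random variable defined next.

\subsection{Concentration inequality}

Write $q(w)=w^\T\Sigma w$ and $\bar q(w)=w^\T\Sb w$. For $B=I\times J$, let
$\delta_B$ be the smallest $\delta\ge0$ such that
\begin{equation}\label{eq:delta}
(1-\delta)_+^2\,q(w)\le\bar q(w)\le(1+\delta)^2q(w)
\qquad\text{for all $w$ supported on $I\cup J$},
\end{equation}
where $x_+=\max\{x,0\}$. Let $Z$ be the smallest number in $[1,\infty)$ such
that
\begin{equation}\label{eq:Z}
\delta_B\le\frac{2\sqrt s+Z\sqrt{k_0}}{\sqrt n}
\qquad\text{for all $s$ and all $B\in\Bcal_s$}.
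\end{equation}

\begin{lemma}\label{le:Z}
For $t\ge4\sqrt\kappa$, we have $\Prob(Z>t)\le2\exp(-k_0t^2/8)$. In
particular, each moment of $Z$ is bounded uniformly in $n$, $p$ and $\Sigma$.
\end{lemma}

\subsection{Self-normalized inequality}

The second lemma is deterministic. Its error term carries the same random
factor $\nu_B$ as the threshold, and $\delta_B$ need not be small.

\begin{lemma}\label{le:self}
For every block $B$, we have $\|\Sb_B\|\le\|\Sigma_B\|+2\delta_B\nu_B$.
\end{lemma}

This is a variant of the generalized Wielandt inequality, which limits how
much a well-conditioned linear map can change an angle; see Bauer and
Householder (1960) and Lin and Sinnamon (2012). We prove it directly.

\section{Discussion}\label{sec:disc}

The proof gives somewhat more than Theorem~\ref{th:main}. By \eqref{eq:path}
and Lemma~\ref{le:Z}, every moment of $\|\Sh-\Sigma\|^2/R_{n,p}$ is bounded.
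The lower bound on the eigenvalues of $\Sigma$ is used only in
Corollary~\ref{cor:inv}. Hard thresholding enters only through the two
properties
\[
\|\Sh_B-\Sb_B\|\le\lambda_B,\qquad
\|\Sh_B\|\le\|\Sb_B\|\,\ind(\|\Sb_B\|>\lambda_B),
\]
so blockwise soft thresholding and the adaptive lasso rule are covered as
well. Normality is used only in Lemma~\ref{le:Z}.

As in the published statement, the constant in \eqref{eq:main} is free of $n$
and $p$. It cannot also be free of $\alpha$. Indeed, if
$p=\lceil6n/\log n\rceil$, the entry $(1,p)$ lies in a block of scale above
$p/6$, which the cap removes. For $\alpha=1/\log p$, condition
\eqref{eq:class} allows $\sigma_{1p}$ to be a fixed positive number, whereas
$R_{n,p}\le p/n\to0$.

\section{Proofs}\label{sec:proofs}

We prove the two lemmas, then the main theorem, and last the two supplementary
results. We quote one standard estimate, Theorem~II.13 of Davidson and Szarek
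(2001): if $G$ is an $m\times r$ matrix of independent $N(0,1)$ variables,
then for $x\ge0$,
\begin{equation}\label{eq:DS}
\Prob\Bigl(\max_{\|z\|=1}\bigl|\,\|Gz\|-\sqrt m\,\bigr|>\sqrt r+x\Bigr)
\le2e^{-x^2/2}.
\end{equation}
It is usually stated for $r\le m$. For $r>m$, the upper bound on $\|Gz\|$
follows by transposition and the lower bound is vacuous.

\subsection{Proof of Lemma~\ref{le:Z}}

Fix $B=I\times J\in\Bcal_s$. Let $H=I\cup J$, $r=|H|\le2s$ and
$m=n-1\ge n/2$. The Wishart matrix $m\Sb_{H\times H}$ has the law of
$\Sigma_{H\times H}^{1/2}G^\T G\,\Sigma_{H\times H}^{1/2}$. Hence, by
\eqref{eq:DS} with $x=t\sqrt{k_0/2}$,
\[
\delta_B\le\frac{\sqrt{2s}+t\sqrt{k_0/2}}{\sqrt m}
\le\frac{2\sqrt s+t\sqrt{k_0}}{\sqrt n}
\]
except with probability at most $2e^{-k_0t^2/4}$. The number of blocks is at
most $p^2\le e^{2\kappa k_0}\le e^{k_0t^2/8}$, and a union bound finishes the
proof. \qed

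\subsection{Proof of Lemma~\ref{le:self}}

Let $\delta=\delta_B$ and $c=(1-2\delta)_+(1+\delta)^2$. Then $0\le c\le1$,
and for vectors supported on $I\cup J$,
\[
(1-2\delta)\,\bar q\le c\,q\le(1+2\delta)\,\bar q .
\]
For $\delta\ge1/2$ this is clear, as $c=0$. For $\delta<1/2$ it follows from
\eqref{eq:delta}, because
$c=1-3\delta^2-2\delta^3\le1-3\delta^2+2\delta^3=(1+2\delta)(1-\delta)^2$.
Thus $|\bar q-cq|\le2\delta\bar q$. For $u$ supported on $I$ and $v$ supported
on $J$, polarization gives
\[
u^\T(\Sb-c\Sigma)v
\le\frac\delta2\bigl\{\bar q(u+v)+\bar q(u-v)\bigr\}
=\delta\bigl\{\bar q(u)+\bar q(v)\bigr\}.
\]
Replace $(u,v)$ by $(tu,v/t)$ and take the infimum over $t>0$. The left side
is unchanged, and the right side becomes $2\delta\sqrt{\bar q(u)\bar q(v)}$,
which is at most $2\delta\nu_B$ for unit vectors. Hence
$\|\Sb_B-c\Sigma_B\|\le2\delta\nu_B$, and the lemma follows. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:mainproof}

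In both assertions, $\max\{k_0,n/\log n\}\le D\le Cn$. Let
$\Delta=\Sh-\Sigma$. For a unit vector $u$, as in the Schur test,
\[
|u^\T\Delta u|\le\sum_{B=I\times J\in\Bcal}\|\Delta_B\|\,
\frac{\|u_I\|^2+\|u_J\|^2}{2}.
\]
Since $\Delta$ is symmetric, (B1) yields
\begin{equation}\label{eq:sum}
\|\Delta\|\le6\sum_s\max_{B\in\Bcal_s}\|\Delta_B\| .
\end{equation}
Write $\lambda_0=4+4\gamma$ with $\gamma>0$, and split this sum at the random
cutoff
\[
K=\min\bigl\{D,\ k_*+k_0+\gamma^{-2}Z^2k_0\bigr\}.
\]
Note that $K\ge k_0$, and that $K\ge k_*/C$ because $n/\log n\ge k_*/C$.

\paragraph{Small blocks.}
Let $B\in\Bcal_s$ with $s\le K$. The cap does not remove $B$, so
$\|\Sh_B-\Sb_B\|\le\lambda_B$. From \eqref{eq:delta} and $\|\Sigma\|\le M_0$,
\[
\|\Sb_B-\Sigma_B\|\le M_0\delta_B(2+\delta_B),\qquad
\nu_B\le M_0(1+\delta_B)^2 .
\]
Also $\delta_B\le3Z\sqrt{s/n}\le CZ$ by \eqref{eq:Z}, and
$d(B)+\log p\le(1+\kappa)s$. Therefore
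\begin{equation}\label{eq:small}
\|\Delta_B\|\le\|\Sb_B-\Sigma_B\|+\lambda_B\le CZ^2\sqrt{s/n}.
\end{equation}

\paragraph{Large blocks.}
Let $B\in\Bcal_s$ with $s>K$. Then $s>k_0$, so $B$ is off the diagonal and
$d(B)=s$. Suppose that $\Sh_B\ne0$. Then $\lambda_B<\|\Sb_B\|$ and
$K<s\le D$, so the definition of $K$ gives $Z\sqrt{k_0}\le\gamma\sqrt s$. With
$\theta=(4+2\gamma)/\lambda_0<1$, it follows from \eqref{eq:Z} that
\[
2\delta_B\nu_B\le(4+2\gamma)\,\nu_B\sqrt{s/n}
\le\theta\lambda_B\le\theta\|\Sb_B\| .
\]
Lemma~\ref{le:self} now gives $\|\Sh_B\|\le\|\Sigma_B\|/(1-\theta)$, and this
is also true when $\Sh_B=0$. By (B3) and \eqref{eq:class}, every absolute row
and column sum of $\Sigma_B$ is at most $M(s/2)^{-\alpha}$, and hence so is
$\|\Sigma_B\|$. Therefore
\begin{equation}\label{eq:large}
\|\Delta_B\|\le\|\Sh_B\|+\|\Sigma_B\|\le Cs^{-\alpha}.
\end{equation}

\paragraph{Summing over scales.}
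Insert \eqref{eq:small} and \eqref{eq:large} into \eqref{eq:sum}. The scales
double and do not exceed $p$, so
\[
\|\Delta\|\le CZ^2\sqrt{\frac{\min\{K,p\}}{n}}+CK^{-\alpha}\,\ind(K<p).
\]
The first term absorbs the second, because $K\ge k_*/C$ implies
$K^{-\alpha}\le C\sqrt{K/n}$. Since $K\le CZ^2(k_*+k_0)$,
$k_*/n=n^{-2\alpha/(2\alpha+1)}$ and $k_0\le\kappa\log p$, we obtain
\eqref{eq:path}. Finally, $\E Z^6\le C$ by Lemma~\ref{le:Z}. \qed

\subsection{Proof of Proposition~\ref{prop:edge}}

By (B2), the cap removes every off-diagonal block. By \eqref{eq:delta} and
\eqref{eq:Z}, it follows that $\|\Sh\|\le M_0(1+3Z\sqrt{k_0/n})^2$, and
Lemma~\ref{le:Z} gives the upper bound.

For the lower bound, let $\eta=\min\{M,1-M_0^{-1}\}$. Let $\Sigma$ agree with
the identity except that $\sigma_{k_0,k_0+1}=\sigma_{k_0+1,k_0}=\eta$. Then
$\Sigma\in\Ccal_\alpha$. These two entries are estimated by zero, so
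$\|\Sh-\Sigma\|\ge\eta$ for every sample. Moreover, the first diagonal block
of $\Sigma$ is the identity, while that of $\Sh$ has rank less than $n$ and
expected trace $k_0$, and hence expected norm at least $k_0/n$. Thus
\[
\E\|\Sh-\Sigma\|\ge\max\Bigl\{\eta,\ \frac{k_0}{n}-1\Bigr\}
\ge C^{-1}\Bigl(1+\frac{\log p}{n}\Bigr),
\]
and Jensen's inequality completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:inv}}

Since $\|\hat\Omega-\Omega\|\le n+M_0$ and $R_{n,p}\ge1/n$, we may assume that
$n$ exceeds any given constant. If $\|\Delta\|\le1/(2M_0)$, then
$\hat\Omega=\Sh^{-1}$ and
$\|\hat\Omega-\Omega\|=\|\Sh^{-1}\Delta\,\Omega\|\le2M_0^2\|\Delta\|$. By
Theorem~\ref{th:main}, this event contributes at most $CR_{n,p}$ to the risk.

On its complement, \eqref{eq:path} forces $Z>t:=C^{-1}\{n/(k_*+k_0)\}^{1/6}$.
Here $t\ge4\sqrt\kappa$ for large $n$, because $k_*+k_0\le Cn/\log n$. Also
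$k_0t^2\ge(n/k_*)^{1/3}/C$, because $k_*+k_0\le2k_*k_0$. As $n/k_*$ is a
positive power of $n$, Lemma~\ref{le:Z} bounds the remaining contribution by
\[
2(n+M_0)^2\exp\bigl\{-(n/k_*)^{1/3}/C\bigr\}\le C/n\le CR_{n,p}.
\]
This proves the corollary. \qed

\end{document}
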